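\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Chow}{\operatorname{\mathbf{Chow}}}
\newcommand{\Tor}{{\operatorname{Tor}}}
\newcommand{\ur}{{\operatorname{ur}}}
\newcommand{\nor}{{\operatorname{nor}}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
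\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title[Torsion zero-cycles and unramified cohomology]
{Torsion zero-cycles on surfaces\\ and unramified cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field $k$, consider a surface $S$ with a
decomposition of the diagonal and a smooth projective variety $T$.
An exact sequence of Sato and Yamazaki describes the torsion zero-cycles
on $S_{k(T)}$, away from the characteristic, by unramified cohomology.
It implies that a correspondence $T\to S$ which kills $H^1_\ur$ and
$H^2_\ur$ kills every normalized, birational, and motivic functor.
We derive this sequence from the K\"unneth formula, Kummer theory, and
the theorems of Bloch--Ogus and Merkurjev--Suslin.
We also correct its last term.
\end{abstract}

\maketitle

\section{Introduction}

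We work over an algebraically closed field $k$ of exponential
characteristic $p$, and put $\Lambda:=\Z[1/p]$.
For a smooth variety $Y$, the \emph{unramified cohomology} $H^i_\ur(Y)$
is the group of global sections of the Zariski sheafification of
$V\mapsto\bigoplus_{\ell\ne p}H^i_\et(V,\Q_\ell/\Z_\ell(i-1))$.

\subsection{The exact sequence}
Let $S$ be a smooth projective surface with a
\emph{decomposition of the diagonal}, which means that
$\deg:\CH_0(S_{k(S)})\otimes\Q\to\Q$ is bijective.
Kahn \cite[Theorem 6.3, Corollary 6.4]{K1} related the torsion of
$\CH_0(S_{k(T)})$ to the unramified cohomology of $S\times T$, and
obtained a short exact sequence for $T=S$.
Sato and Yamazaki \cite[Theorems 1.1, 7.1]{SY} found a formulation for
all smooth projective $T$. We give a short proof of their theorem, in
the following form.

\begin{theorem}[see \S\ref{sect:end}]\label{thm:A}
For any smooth variety $T$ there is an exact sequence
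\begin{multline}\label{eq:main}
0\to\CH_0(S_{k(T)})_\Tor\otimes\Lambda
\overset{\Phi}{\longrightarrow}
\bigoplus_{i=1,2}\Hom(H^i_\ur(S),H^i_\ur(T))\\
\longrightarrow H^3_\ur(S\times T)/H^3_\ur(T)\to0,
\end{multline}
where $\Phi$ is the action of correspondences.
\end{theorem}

Here $T$ need not be projective. In \cite{SY} the last term is written
as $H^3_\ur(S\times T)$. We explain in \S\ref{sect:correction} why the
quotient is necessary.

\subsection{Consequence for motivic functors}
A contravariant functor from smooth projective varieties to
$\Lambda$-modules is \emph{motivic} if it extends additively to
effective Chow motives, \emph{birational} if it inverts birational
morphisms, and \emph{normalized} if it vanishes on $\Spec k$.
The injectivity of $\Phi$ gives \cite[Theorem 1.2]{SY}, with no change
in the statement.

\begin{theorem}[Theorem \ref{thm:B-full}]\label{thm:B}
Let $T$ be smooth and projective. If an algebraic correspondence
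$f:T\to S$ satisfies $H^1_\ur(f)=0$ and $H^2_\ur(f)=0$, then $F(f)=0$
for every normalized, birational, and motivic functor $F$.
\end{theorem}

\subsection{The method and earlier work}
The proof in \cite{SY} follows Vishik \cite{Vi}. It computes the motivic
cohomology of a torsion motive over $k(T)$ by means of Bockstein
operators and the Rost--Voevodsky theorem, and then descends to $k$ by
a calculation of residues.

We stay on $S\times T$. An explicit projector cuts out torsion summands
$C$ of $\CH^2(S\times T)\otimes\Z_\ell$ and $H$ of
$H^4_\et(S\times T,\Z_\ell(2))$. On $\ell$-primary parts we prove two
statements.
\begin{enumerate}
\item[(a)] $H$ maps onto the middle term of \eqref{eq:main}, and the
kernel is generated by products of divisors on $S$ with divisors on $T$.
\item[(b)] $C$ injects into $H$, and $H/C$ is the last term of
\eqref{eq:main}.
\end{enumerate}
The products in (a) are algebraic and vanish over the generic point of
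$T$. Dividing $C$ and $H$ by them gives the theorem. No motivic
cohomology, no norm residue theorem above degree two, and no calculation
of residues is needed.

The projector is that of Gorchinskiy and Orlov \cite{GO}.
Comparing cycles on a product with its K\"unneth decomposition is the
approach of Voisin \cite{Vo} in the torsion-free case and of Kahn
\cite{K1}, who also divides by products of divisors. It is used for the
injectivity of $\Phi$ in \cite[\S3.2]{SY}.
Statement (b) is essentially known from \cite{CSS,CTV,K2}, and Huryn and
Newman \cite{HN} use such a comparison for torsion motives. We prove it
directly. What we add is (a). Evaluation on finitely many classes with
finite coefficients treats the tensor and Tor terms of the K\"unneth
formula together, whereas \cite[Theorem 6.3]{K1} keeps them apart. This
reduces (a) to the Kummer sequence of $T$.

\subsection{A remark on the statements of Sato and Yamazaki}
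\label{sect:correction}
A point of $S$ makes $H^3_\ur(T)$ a direct summand of
$H^3_\ur(S\times T)$. Take $S=\P^2$, so that the middle term of
\eqref{eq:main} is zero, and take $T$ smooth projective over $\C$ with
$H^3_\ur(T)\ne0$, as in \cite{CTO}. Then the sequence without the
quotient cannot be exact. The summand is lost in the proof of
\cite[Theorem 5.2]{SY}, where unramified cohomology over a non-closed
field is treated as normalized. (Kahn's theorem does use the quotient.)
Theorem \ref{thm:A} agrees with the printed statement whenever
$H^3_\ur(T)=0$, in particular when $\dim T\le2$.

The application \cite[Theorem 1.3]{SY} to the order of
$H^3_\ur(S\times S)$ depends on a further assertion of \cite{Vi}.
Counterexamples to it are given in \cite{HN}, and we do not consider it.

\subsection*{Organization of the paper}
The classical inputs are listed in \S2, and the projector is constructed
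in \S3. We prove (a) in \S4 and (b) in \S5. The theorems are deduced
in \S6.

\subsection*{Notations and conventions}
\begin{itemize}
\item Varieties are connected. (A disconnected $T$ can be treated one
component at a time.)
\item $\ell\ne p$ is a prime and $n$ denotes a power of $\ell$.
We put $A:=\Q_\ell/\Z_\ell$ and identify $\Z/n$ with its $n$-torsion
subgroup $A[n]$.
\item Cohomology is \'etale, and $H^i(Y):=H^i(Y,\Z_\ell)$.
We fix $\Z_\ell(1)\cong\Z_\ell$ and omit Tate twists.
\item $\cl$ is the cycle map, and $\beta:H^i(Y,A)\to H^{i+1}(Y)$ is the
connecting map. The image of $\beta$ is the torsion subgroup
$H^{i+1}(Y)_\Tor$, and likewise with supports.
\end{itemize}

\section{Preliminaries}

In this section $Y$ is a smooth variety. We freely use purity,
Poincar\'e duality and the K\"unneth formula \cite{SGA}, and cycle
classes with supports \cite{L}.

\subsection{Unramified cohomology}
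For $R=\Z/n$ or $A$, define $H^i_\ur(Y,R)$ as above with coefficients
in $R$, and let $r:H^i(Y,R)\to H^i_\ur(Y,R)$ be the natural map.
Thus $H^i_\ur(Y,A)$ is the $\ell$-primary part of $H^i_\ur(Y)$.
It equals $H^1(Y,A)$ for $i=1$, and the $\ell$-primary part of $\Br(Y)$
for $i=2$ (see \cite[\S4.2]{CT}). Kummer theory gives
\begin{equation}\label{eq:kummer}
\begin{gathered}
H^1(Y,\Z/n)\cong H^1_\ur(Y,A)[n],\\
0\to\Pic(Y)/n\to H^2(Y,\Z/n)\to H^2_\ur(Y,A)[n]\to0.
\end{gathered}
\end{equation}
The direct limit over $n$ is an exact sequence
\begin{equation}\label{eq:kummerA}
0\to\Pic(Y)\otimes A\to H^2(Y,A)\to H^2_\ur(Y,A)\to0.
\end{equation}
The inverse limit shows that $\Pic(Y)\otimes\Z_\ell\to H^2(Y)$ has
torsion-free cokernel, namely the Tate module of $\Br(Y)$, and that it
is injective if $\Pic(Y)$ is finitely generated.

\begin{theorem}[Bloch--Ogus \cite{BO}]\label{thm:BO}
Let $R=\Z/n$ or $A$. The group $H^i_\ur(Y,R)$ injects into
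$H^i(k(Y),R)$, and there is an exact sequence, compatible with flat
pull-back,
\[
H^3(Y,R)\overset{r}{\to}H^3_\ur(Y,R)\overset{d}{\to}
\CH^2(Y)\otimes R\overset{\cl}{\to}H^4(Y,R).
\]
\end{theorem}

\begin{theorem}[Merkurjev--Suslin \cite{MS}]\label{thm:MS}
For a field $F\supset k$, the Galois symbol
$K_2(F)/n\to H^2(F,\Z/n)$ is bijective.
\end{theorem}

Hence $H^2(F,A)$ is divisible, so that $H^3(F,\Z/n)$ injects into
$H^3(F,A)$. All we shall use is the resulting injection
\begin{equation}\label{eq:MS}
H^3_\ur(Y,\Z/n)\hookrightarrow H^3_\ur(Y,A).
\end{equation}

\subsection{Classes supported on a divisor}
The next lemma is well known; compare \cite[\S1]{CSS}. The argument for
(1) is Schreieder's \cite[\S3]{Sch}.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item If $\xi\in H^3(Y,A)$ and $r(\xi)=0$, then $\beta(\xi)=\cl(z)$ for
some $z\in\CH^2(Y)\otimes\Z_\ell$.
\item If $z\in\CH^2(Y)\otimes\Z_\ell$ is torsion, then
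$\cl(z)=\beta(\xi)$ for some $\xi\in H^3(Y,A)$ with $r(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BO}, $r(\xi)=0$ if and only if $\xi$ comes from
$H^3_D(Y,A)$ for some closed subset $D\subsetneq Y$.

(1) For such a $D$, the class $\beta(\xi)$ comes from a torsion element
$\eta\in H^4_D(Y)$. Choose a closed subset $Z\subset D$ of codimension
at least two in $Y$ such that $D\setminus Z$ is a smooth divisor in
$Y\setminus Z$, possibly empty. Purity gives an exact sequence
\[
H^4_Z(Y)\to H^4_D(Y)\to H^2(D\setminus Z),
\]
whose first term is spanned by cycle classes. The image of $\eta$ in
the last term is torsion, so it comes from
$\Pic(D\setminus Z)\otimes\Z_\ell$. After subtracting the class of the
closure of a representing divisor, $\eta$ comes from the first term.

(2) The element $z$ is the class of an integral cycle, a positive
multiple of which is rationally equivalent to zero on some divisor $D$
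containing its support. The class of this cycle in $H^4_D(Y)$ is
torsion, so it lies in $\beta(H^3_D(Y,A))$.
\end{proof}

\section{The torsion projector of a surface}

\begin{setting}\label{setting}
For the rest of the paper, $S$ is a smooth projective surface with a
decomposition of the diagonal, and $T$ is a smooth variety. Put
$X:=S\times T$ and $K:=k(T)$. Fix $o\in S(k)$, and let $s:T\to X$ be
the section $t\mapsto(o,t)$.
\end{setting}

\subsection{Correspondences}
For cycle or cohomology classes $\xi$ on $X$ and $x$ on $S$, put
$\xi(x):=\pr_{T*}(\pr_S^*x\cdot\xi)$. The projection formula gives
\begin{equation}\label{eq:proj}
(y\times\eta)(x)=\deg(x\cdot y)\,\eta,\qquad \xi([o])=s^*\xi,
\end{equation}
where $\deg$ is the trace on $S$, taken to be zero outside the top
degree.

Let $z\in\CH^2(X)$, with generic fibre
$z_K=\sum m_P[P]\in\CH_0(S_K)$. For $i=1,2$, the map
$H^i(S,A)\to H^i(T,A)$, $x\mapsto z(x)$, induces the usual action of
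$z$ on the quotients $H^i_\ur(-,A)$. Indeed, after restriction to $K$
both are given by $x\mapsto\sum m_P\Cor_{K(P)/K}(x|_P)$. This action
depends only on $z_K$, and it is the $\ell$-primary part of $\Phi(z_K)$.

\subsection{Consequences of the decomposition of the diagonal}
The following lemma is the standard argument of Bloch and Srinivas
\cite{BS}, combined with duality.

\begin{lemma}\label{lem:surface}
The group $\Pic(S)$ is finitely generated. Let
$c_1,\dots,c_\rho\in\Pic(S)$ lift a basis of $\Pic(S)/\Pic(S)_\Tor$,
and put $c_0:=[S]$, $c_{\rho+1}:=[o]$.
\begin{enumerate}
\item We have $m[\Delta_S]=\sum_a\alpha_a\times c_a$ in
$\CH^2(S\times S)$ for some $m>0$ and $\alpha_a\in\CH^*(S)$.
\item $H^1(S)=0$, $H^2(S)=\Pic(S)\otimes\Z_\ell$, and $H^3(S)$ is
finite.
\item The cup product is unimodular on $H^2(S)/H^2(S)_\Tor$, and it
induces isomorphisms
\[
H^i_\ur(S,A)\cong\Hom(H^{4-i}(S)_\Tor,A)\qquad(i=1,2).
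\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By hypothesis and localization, $[\Delta_S]-[S]\times[o]$ is, with
rational coefficients, the push-forward of a divisor class on
$\Gamma\times S$. Here $\Gamma$ is the normalization of a possibly
reducible curve on $S$. So the identity of $H^1(S,\Q_\ell)$ factors
through $H^{-1}(\Gamma,\Q_\ell)=0$, and the Picard variety of $S$ is
zero. Therefore $\Pic(S)$ is finitely generated, and
$\Pic(\Gamma'\times S)=\Pic(\Gamma')\oplus\Pic(S)$ for each component
$\Gamma'$ of $\Gamma$. This gives (1).

(2) By (1), the $c_a$ span $H^*(S,\Q_\ell)$. Thus $H^1(S)$, $H^3(S)$
and the cokernel of $\Pic(S)\otimes\Z_\ell\hookrightarrow H^2(S)$ are
finite. The first and the last are also torsion-free.

(3) Poincar\'e duality reads
$H^i(S,A)\cong\Hom_{\Z_\ell}(H^{4-i}(S),A)$, which settles the case
$i=1$. Put $L:=H^2(S)/H^2(S)_\Tor$. The subgroup
$\Pic(S)\otimes A=L\otimes A$ of $H^2(S,A)$ is divisible, with finite
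quotient $H^3(S)$. It is therefore the maximal divisible subgroup,
which is $\Hom_{\Z_\ell}(L,A)$. This says that $L$ is unimodular, and
\eqref{eq:kummerA} gives the case $i=2$.
\end{proof}

\subsection{The projector}
By Lemma \ref{lem:surface} (3), the $\Z_\ell$-span of the $c_a$ has a
dual basis $(c_a^\vee)$, with $\deg(c_a\cdot c_b^\vee)=\delta_{ab}$.
Let $h$ stand for $\CH^*(-)\otimes R$ or $H^*(-,R)$, where $R$ is
$\Z_\ell$, $\Q_\ell$, $A$ or $\Z/n$. Define
\[
\pi:h(X)\to h(X),\qquad
\pi\xi:=\xi-\sum_a c_a^\vee\times\xi(c_a).
\]
This operator preserves degrees and commutes with $\cl$, $\beta$ and
change of coefficients.

\begin{lemma}\label{lem:pi}
The operator $\pi$ is a projector with $m\pi=0$. Its image is
$\{\xi\mid\xi(c_a)=0\text{ for all }a\}$, and its kernel is
$\bigoplus_a c_a\times h(T)\cong h(T)^{\oplus(\rho+2)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:proj} we have $(c_b^\vee\times\eta)(c_a)=\delta_{ab}\eta$,
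which gives everything except $m\pi=0$. Composing $\xi$ with the
identity in Lemma \ref{lem:surface} (1), we get
$m\xi=\sum_a c_a\times\xi(\alpha_a)\in\ker\pi$.
\end{proof}

The torsion groups of the introduction are
\[
C:=\pi(\CH^2(X)\otimes\Z_\ell),\qquad H:=\pi H^4(X).
\]

\section{Cohomology of the torsion summand}

A class $\xi\in H$ is torsion, so the map $x\mapsto\xi(x)$ kills the
divisible subgroup $\Pic(S)\otimes A$ of $H^2(S,A)$. By
\eqref{eq:kummerA}, the action of $H$ on $H^i(-,A)$ thus defines
\[
\varphi:H\to
G:=\bigoplus_{i=1,2}\Hom(H^i_\ur(S,A),H^i_\ur(T,A)),
\]
and $\varphi(\cl(z))=\Phi(z_K)$ for $z\in C$.
Let $C_0$ be the group generated by the products $t\times D$, where
$t\in(\Pic(S)\otimes\Z_\ell)_\Tor$ and $D\in\Pic(T)$. We have
$C_0\subset C$, because $\deg(c_a\cdot t)=0$ for all $a$.

\begin{proposition}\label{prop:kunneth}
The map $\varphi$ is surjective, and its kernel is $\cl(C_0)$.
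\end{proposition}

\begin{proof}
Decompose the finite groups $H^1_\ur(S,A)$ and $H^2_\ur(S,A)$ into
cyclic summands. Denote the generators by $u_j$, their degrees by
$e_j\in\{1,2\}$, and their orders by $n_j$. Evaluation at the $u_j$
identifies $G$ with $\bigoplus_jH^{e_j}_\ur(T,A)[n_j]$. Using
\eqref{eq:kummer}, lift $u_j$ to $x_j\in H^{e_j}(S,\Z/n_j)$.

Cup product with the $c_a\in H^{|c_a|}(S)$ and the $x_j$, followed by
the trace, defines a morphism in the derived category of
$\Z_\ell$-modules
\[
\theta:R\Gamma(S,\Z_\ell)\to
\bigoplus_a\Z_\ell[\,|c_a|-4\,]\oplus\bigoplus_j(\Z/n_j)[e_j-4].
\]
By Lemma \ref{lem:surface} (3), the $x_j$ give isomorphisms
\begin{equation}\label{eq:dual}
H^{4-i}(S)_\Tor\cong\bigoplus_{e_j=i}\Z/n_j\qquad(i=1,2).
\end{equation}
By Lemma \ref{lem:surface} (2) and (3), these account for all the
torsion in $H^*(S)$, and the $c_a$ give an isomorphism from $H^*(S)$
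modulo torsion to $\bigoplus_a\Z_\ell$. Hence $\theta$ is an
isomorphism.

Tensor $\theta$ with $R\Gamma(T,\Z_\ell)$ and take $H^4$. By the
K\"unneth formula, $\xi\mapsto((\xi(c_a))_a,(\xi(x_j))_j)$ is an
isomorphism
\[
H^4(X)\cong\bigoplus_aH^{|c_a|}(T)\oplus\bigoplus_jH^{e_j}(T,\Z/n_j).
\]
As $H$ is defined by the equations $\xi(c_a)=0$, it restricts to
\begin{equation}\label{eq:coord}
H\cong\bigoplus_jH^{e_j}(T,\Z/n_j),\qquad\xi\mapsto(\xi(x_j))_j.
\end{equation}

In these coordinates $\varphi$ is the sum of the maps
$H^{e_j}(T,\Z/n_j)\to H^{e_j}_\ur(T,A)[n_j]$ of \eqref{eq:kummer}.
So it is surjective, with kernel $\bigoplus_{e_j=2}\Pic(T)/n_j$.
By \eqref{eq:proj}, the $j$-th coordinate of $\cl(t\times D)$ is
$\deg(x_j\cdot t)\cl(D)$ if $e_j=2$, and zero if $e_j=1$. Since $t$
runs through $H^2(S)_\Tor$, these classes generate that kernel by
\eqref{eq:dual}.
\end{proof}

\section{Cycles in the torsion summand}

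Put $U:=\ker(s^*:H^3_\ur(X,A)\to H^3_\ur(T,A))$, so that
\begin{equation}\label{eq:split}
H^3_\ur(X,A)=U\oplus\pr_T^*H^3_\ur(T,A).
\end{equation}
Put also $E:=\pi H^3(X,A)$. As $\pi$ kills $H^*(X,\Q_\ell)$, the map
$\beta:E\to H$ is bijective. For $\xi\in E$ we have
$s^*\xi=\xi([o])=0$, so $r(E)\subset U$.

\begin{proposition}\label{prop:cycles}
The following sequence is exact:
\[
0\to C\overset{\cl}{\longrightarrow}H
\overset{r\beta^{-1}}{\longrightarrow}U\to0.
\]
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:rpi}
\text{$r(\pi\xi)$ is the $U$-component of $r(\xi)$ for all
$\xi\in H^3(X,A)$.}
\end{equation}
Indeed, $\xi-\pi\xi$ is a sum of classes $c_a\times\eta_a$. The term
$a=0$ comes from $T$, and the others vanish on a dense open subset
of $X$.

\emph{Exactness at $U$.}
Since $C\otimes A=0$, Lemma \ref{lem:pi} gives
\[
\CH^2(X)\otimes A=
(\CH^2(T)\otimes A)\oplus(\Pic(T)\otimes A)^{\oplus\rho}\oplus A.
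\]
The cycle map sends these summands to the corresponding summands
$H^4(T,A)$, $H^2(T,A)^{\oplus\rho}$ and $H^0(T,A)$ of $H^4(X,A)$. It is
injective on the last two, by \eqref{eq:kummerA}. So its kernel is the
pull-back of the kernel for $T$.
Now let $u\in U$. Theorem \ref{thm:BO} yields $v\in H^3_\ur(T,A)$ with
$du=d\pr_T^*v$, and then $\xi\in H^3(X,A)$ with $r(\xi)=u-\pr_T^*v$.
By \eqref{eq:rpi} we have $u=r(\pi\xi)$.

\emph{Exactness at $H$.}
If $\xi\in E$ and $r(\xi)=0$, Lemma \ref{lem:support} (1) gives
$\beta(\xi)=\cl(z)$. Applying $\pi$, we get
$\beta(\xi)=\cl(\pi z)\in\cl(C)$.
Conversely, let $z\in C$. Lemma \ref{lem:support} (2) gives
$\cl(z)=\beta(\xi)$ with $r(\xi)=0$. Then $\cl(z)=\beta(\pi\xi)$, and
$r(\pi\xi)=0$ by \eqref{eq:rpi}.

\emph{Exactness at $C$.}
Let $n$ be the $\ell$-part of $m$, so that $n\pi=0$. Take $z\in C$ with
$\cl(z)=0$, and let $\bar z$ be its class in $\CH^2(X)/n$. By Theorem
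\ref{thm:BO} we have $\bar z=\pi\bar z=\pi du$ for some
$u\in H^3_\ur(X,\Z/n)$. Since $\pi\pr_T^*=0$, we may replace $u$ by
$u-\pr_T^*s^*u$. The image of $u$ in $H^3_\ur(X,A)$ then lies in $U$,
so it equals $r(\xi)$ for some $\xi\in E$. As $n\xi=0$, the class $\xi$
comes from some $\xi'\in H^3(X,\Z/n)$, and $u=r(\xi')$ by
\eqref{eq:MS}. Hence $du=0$ and $\bar z=0$. Writing $z=nz'$, we
conclude that $z=\pi z=n\pi z'=0$.
\end{proof}

\section{Main results}

\subsection{The exact sequence}\label{sect:end}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $A_0(S_K)\subset\CH_0(S_K)$ be the subgroup of classes of degree
zero. Any element of $A_0(S_K)\otimes\Z_\ell$ is the generic fibre
$z_K$ of some $z\in\CH^2(X)\otimes\Z_\ell$. We have
$z(c_0)=\deg(z_K)[T]=0$, and the other $z(c_a)$ have positive
codimension in $T$. Hence $(\pi z)_K=z_K$. So restriction to the
generic fibre maps the torsion group $C$ onto $A_0(S_K)\otimes\Z_\ell$.
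In particular $A_0(S_K)=\CH_0(S_K)_\Tor$.

Divide the first two terms in Proposition \ref{prop:cycles} by $C_0$.
By Proposition \ref{prop:kunneth}, we obtain an exact sequence
\[
0\to C/C_0\to G\to U\to0.
\]
Since $C_0$ vanishes on the generic fibre, its first map factors as
\[
C/C_0\twoheadrightarrow A_0(S_K)\otimes\Z_\ell
\overset{\Phi}{\longrightarrow}G.
\]
The composite is injective, so the surjection is an isomorphism.
In view of \eqref{eq:split}, this proves the $\ell$-primary part of
\eqref{eq:main}. By \eqref{eq:kummer} and Lemma \ref{lem:surface}, both
$H^1_\ur(S,A)$ and $H^2_\ur(S,A)$ vanish unless $\ell$ divides the
order of $\Pic(S)_\Tor$. Thus \eqref{eq:main} is the direct sum of
these sequences over $\ell\ne p$.
\end{proof}

\begin{remark}
The group $C_0$ cannot be ignored. For $T=\P^1$ we have $G=0$, and
\eqref{eq:coord} gives $C=C_0\cong H^2(S)_\Tor$. So the passage from
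$C$ to the generic fibre, which is the map $a$ of
\cite[Proposition 3.6 (1)]{SY}, is not injective in general, contrary
to what is stated there.
\end{remark}

\subsection{Detection of correspondences}
Let $\Chow^\nor_\Lambda$ be Kahn's category of normalized birational
motives \cite[\S2]{K1}. For smooth projective $T$ one has
\begin{equation}\label{eq:nor}
\Chow^\nor_\Lambda(T,S)=
\Coker(\CH_0(S)\to\CH_0(S_K))\otimes\Lambda.
\end{equation}
A functor to $\Lambda$-modules is normalized, birational, and motivic
exactly when it factors additively through this category
\cite[Proposition 2.2.9, Corollary 2.4.3]{KS}. The functors $H^1_\ur$
and $H^2_\ur$ are examples \cite[Corollary 6.1.3]{KS}.
The following statement contains Theorem \ref{thm:B} and
\cite[Theorem 7.3]{SY}.

\begin{theorem}\label{thm:B-full}
Suppose that $T$ is projective. Then the first term of \eqref{eq:main}
is $\Chow^\nor_\Lambda(T,S)$, and for an element $f$ of this group the
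following conditions are equivalent:
\begin{enumerate}
\item $f=0$;
\item $F(f)=0$ for every normalized, birational, and motivic functor $F$
with values in $\Lambda$-modules;
\item $H^1_\ur(f)=0$ and $H^2_\ur(f)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\CH_0(S_K)=\Z[o]\oplus A_0(S_K)$, and we saw that $A_0(S_K)$
is the torsion subgroup. Theorem \ref{thm:A} for $T=\Spec k$ gives
$A_0(S)\otimes\Lambda=0$. The first assertion now follows from
\eqref{eq:nor}. The facts just recalled give
(1) $\Rightarrow$ (2) $\Rightarrow$ (3), and (3) $\Rightarrow$ (1) is
the injectivity of $\Phi$.
\end{proof}

\end{document}
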